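\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\newcommand{\eps}{\varepsilon}

\title{Geometrization of links modulo $n$-moves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Burnside keis of links were introduced to decide which links are related by
$n$-moves and by their rational generalization. We treat this question
geometrically, for every $n$ greater than an absolute constant. To each link we
assign a hyperbolic cone manifold that is unchanged by rational $n$-moves. It is
a complete invariant for $\pi$-hyperbolic links whose volume cannot be lowered
by a single move. It follows that if two distinct $\pi$-hyperbolic links are
related by any number of moves, then the product of the systoles of their double
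branched covers, truncated at $1$, is at most $C/n^2$. The same results hold for
$3$-manifolds up to weak congruence modulo $n$.
\end{abstract}
\maketitle

\section{Introduction}
An $n$-move inserts $n$ half-twists into two parallel strands of a link
\cite{Prz}. More generally, a \emph{rational $n$-move} replaces a rational tangle
with fraction $p/q$ by one with fraction $p'/q'$, where $n$ divides $pq'-p'q$.
Our links are unoriented, lie in the oriented $3$-sphere, and are taken up to
isotopy. We write $L\sim_n L'$ if $L$ and $L'$ are related by a sequence of
rational $n$-moves.

The Burnside groups of D\c abkowski and Przytycki \cite{D-P} and the Burnside keis
$\bar Q_n(L)$ studied in \cite{D-I-P,N-P} are invariants of this relation. They
were designed for the following problem.

\begin{problem}\label{prob}
Classify links up to the relation $\sim_n$.
\end{problem}

Related equivalences were considered by Fox \cite{Fox} for knots, and by Lackenby
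\cite{Lac} and Gilmer \cite{Gil} for $3$-manifolds. These papers give
obstructions, coming from homology, Burnside quotients and quantum invariants,
but no classification. In this paper we solve Problem \ref{prob} for reduced
$\pi$-hyperbolic links, for every $n$ above a bound that does not depend on the
links.

Let $\Sigma(L)$ be the double branched cover of $L$ and $\tau$ its covering
involution. The link is \emph{$\pi$-hyperbolic} if $\Sigma(L)$ has a
$\tau$-invariant hyperbolic metric. In general, let $v(L)$ be the total volume of
the hyperbolic pieces of $\Sigma(L)$. We call $L$ \emph{reduced} if no single
rational $n$-move lowers $v(L)$. Volumes are well ordered, so any procedure that
keeps lowering $v$ ends in a reduced link. A closed geodesic is \emph{reversed}
if $\tau$ maps it to itself with the opposite orientation. In the quotient it is
a geodesic arc with both ends on $L$.

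\begin{theorem}\label{main}
There is an absolute constant $C_0$ with the following property. Let
$C_0/n\le\delta\le 1/C_0$. To every link $L$ one can assign an oriented hyperbolic
cone manifold $E(L)=E_{n,\delta}(L)$ of finite volume, possibly empty or
disconnected, with an isometric involution and a set of admissible slopes on
each cusp, so that:
\begin{enumerate}
\item[(i)] if $L\sim_n L'$, then $E(L)\cong E(L')$;
\item[(ii)] if $L$ and $L'$ are reduced and $\pi$-hyperbolic, and
$E(L)\cong E(L')$, then $L\sim_n L'$;
\item[(iii)] in $E(L)$, a singular geodesic with cone angle $\alpha<2\pi$ is
reversed and has length $\delta\alpha e^{\alpha/2\pi}$, a smooth reversed geodesic
has length at least $2\pi e\delta$, and an admissible slope has normalized length
at least $\delta^{-1/2}$.
\end{enumerate}
\end{theorem}

For a $\pi$-hyperbolic link, let $s(L)$ be the minimum of $1$ and the length of
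the shortest reversed geodesic in $\Sigma(L)$.

\begin{theorem}\label{sys}
There is an absolute constant $C$ such that the following hold for every $n$,
every $\pi$-hyperbolic link $L$ and every link $L'\sim_n L$.
\begin{enumerate}
\item[(i)] If $L'$ is $\pi$-hyperbolic and $L'\ne L$, then $s(L)s(L')\le C/n^2$.
\item[(ii)] If $v(L')=0$, for example if $L'$ is trivial, then $s(L)\le C/n^2$.
\item[(iii)] If $s(L)\ge C/n$, then $v(L')\ge v(L)$.
\end{enumerate}
\end{theorem}

For a single move, inequalities of this kind follow from the work of Hodgson and
Kerckhoff \cite{H-K-2}. A sequence of moves, however, may pass through links of
arbitrary complexity. We remove the peaks of volume from such a sequence, in the
manner of Newman's lemma \cite{New}. The difficulty comes from moves between two
slopes of nearly equal length. Each of them changes the geometry very little, but
their number is unbounded, so the usual drilling and filling theorems
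\cite{H-K-3,F-P-S}, which assume a small total length, do not control their joint
effect. We read the inequality of Hodgson and Kerckhoff as an $\ell^2$ Lipschitz
estimate, independent of the number of geodesics, and use it to perform all these
moves gradually.

We do not compute $C_0$, and we obtain nothing for small $n$. The invariant
$E(L)$ does not classify the Seifert fibered pieces of $\Sigma(L)$.

Below, $c$ and $C$ denote positive absolute constants, which may change from line
to line. The constant $C_0$ is chosen last. Thus $C\delta<c$, $C/n<c\delta$ and
$C/(n^2\delta)<c\delta$ whenever these inequalities are needed.

\section{Marked manifolds}
\subsection{Definitions}
Our $3$-manifolds are oriented and may be empty or disconnected. If $N$ is compact
and bounded by tori, $v(N)$ denotes the total volume of its hyperbolic pieces. It
is proportional to the Gromov norm. The values of $v$ form a well ordered set, $v$
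is subadditive under gluing along tori, and Dehn filling of a hyperbolic manifold
strictly lowers it \cite{Thu}.

A \emph{marked manifold} is such an $N$ together with an orientation preserving
involution $\tau$ and two subgroups
$$\Lambda=\tau\Lambda\subset H_1(\partial N;\mathbb Z_n),\qquad
\Lambda_0\subset H_1(\partial N;\mathbb Q)^\tau,$$
on each of which the intersection form vanishes. A slope $s$ on a boundary torus
$T$ is \emph{admissible} if $s\in\Lambda$ and $s+\tau s\in\Lambda_0$. The torus is
\emph{reversed} if $\tau T=T$ and $\tau$ acts on its homology by $-1$. A torus that
is not reversed has at most one admissible slope, because $\Lambda_0$ is
isotropic. If a reversed torus has an admissible slope $s$, then its admissible
slopes are exactly those $s'$ with $n\mid s\cdot s'$.

For $s$ admissible, $N(s)$ denotes the result of filling along $s$ and $\tau s$.
The involution extends, and we keep the classes of $\Lambda$ and $\Lambda_0$ that
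lie on the remaining boundary. By isotropy, $\Lambda$ is generated by the classes
kept, $s$ and $\tau s$. Likewise $\Lambda_0$ is spanned by the classes kept and
$s+\tau s$. This also defines the marking after the inverse operation of drilling.

Suppose that $N=N_1\cup W$, where $N_1$ is a $\tau$-invariant submanifold of the
interior, bounded by tori, and $v(W)=0$. Mark $N_1$ by the classes that are
homologous in $W$ to a class in $\Lambda$, and by the invariant rational classes
that are homologous in $W$ to a class in $\Lambda_0$. Both groups are isotropic,
since the kernel of $H_1(\partial W)\to H_1(W)$ is. We say that $N$ \emph{trims}
to $N_1$. For example, $N(s)$ trims to $N$. By the Mayer--Vietoris sequence, a
composition of trimmings is a trimming.

A \emph{state} is a marked manifold whose interior has a $\tau$-invariant complete
hyperbolic metric of finite volume. Every marked manifold $N$ determines a state
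$H(N)$ of volume $v(N)$, as follows. Cut $N$ along an invariant system of spheres
and cap off, so that all components become irreducible. Then trim to the union of
the hyperbolic pieces of the torus decomposition. This can be done equivariantly
by \cite{M-S-Y,M-S,D-L}. The irreducible summands, with their boundaries, and
their torus decompositions are unique, and by Mostow rigidity the involution on
$H(N)$ is determined by its action on fundamental groups. So $H(N)$ is well
defined up to isomorphism, and it is unchanged by cutting along invariant systems
of spheres.

\subsection{The graph of states}
Let $\mathcal G$ be the graph whose vertices are the isomorphism classes of
states, with two kinds of edges:
\begin{enumerate}
\item[(1)] a \emph{filling} leads from a state $X$ to $H(X(s))$, for $s$
admissible;
\item[(2)] a \emph{swap} joins $H(Z(s))$ and $H(Z(s'))$, where $s\ne s'$ are
admissible slopes on one cusp of a state $Z$.
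\end{enumerate}
A state is \emph{lower} than another if it has smaller volume. A \emph{descendant}
of $X$ is a state reached from $X$ by zero or more fillings.

\begin{lemma}\label{desc}
If $N$ trims to $N_1$, then $H(N)$ is a descendant of $H(N_1)$. In particular,
$H(N(s))$ is a descendant of $H(N)$ for every marked manifold $N$ and every
admissible slope $s$.
\end{lemma}
\begin{proof}
We use induction on $v(N_1)$. After cutting along spheres in $N_1$ and trimming
further, we may assume that $N_1$ is a state $X$. After cutting along spheres in
$W$, which does not affect the marking, we may assume that $W$ is irreducible. If
$\partial X$ is incompressible in $W$, then $H(N)=X$. Otherwise some component of
$W$ is a solid torus attached to $X$. Its meridian $s$ bounds in $W$, so it is
admissible, and $N$ trims to $X(s)$. Since $v(X(s))<v(X)$, the inductive
hypothesis applies.
\end{proof}

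\begin{corollary}\label{comp}
If $L\sim_n L'$, then $H(\Sigma(L))$ and $H(\Sigma(L'))$ lie in the same component
of $\mathcal G$.
\end{corollary}
\begin{proof}
Consider one move, and let $N$ be the double branched cover of the complement of
the ball in which it takes place. Then $\partial N$ is a reversed torus,
$\Sigma(L)=N(s)$, $\Sigma(L')=N(s')$ and $n\mid s\cdot s'$. Put
$\Lambda=\langle s\rangle$ and $\Lambda_0=0$. Both states are descendants of
$H(N)$.
\end{proof}

Conversely, replacing a filling of a reversed torus by another admissible one is a
rational $n$-move in the quotient.

\section{Some properties of cone manifolds}
\subsection{Weights and tubes}
Our hyperbolic cone manifolds have finite volume, may have cusps, and are singular
along a link with cone angles less than $2\pi$. Closed geodesics are primitive,
and a smooth one is given the angle $2\pi$.

Let $T$ bound a tube about a geodesic of length $\ell$ and angle $\alpha$. Complex
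length is a homomorphism $h\colon H_1(T)\to\mathbb C$. It sends the meridian $\mu$
to $i\alpha$, and its image is a lattice of covolume $\alpha\ell$. The
\emph{weight} of a slope $s$ is
$$w(s)=\alpha\ell/|h(s)|^2 .$$
In particular $w(\mu)=\ell/\alpha$. On a cusp, $w(s)$ is the area of a
horospherical torus divided by the squared length of $s$. In both cases
$w^{-1/2}$ is a normalized length on a flat torus, so
\begin{equation}\label{prod}
w(s)w(s')\le 1/n^2\quad\text{if } |s\cdot s'|\ge n.
\end{equation}
A tube of radius $R$ has boundary area $A=\alpha\ell\sinh R\cosh R$, volume
$\frac A2\tanh R$, and boundary mean curvature $2\coth 2R$. We regard a cusp
neighborhood as a tube with $R=\infty$.

\begin{lemma}\label{tubes}
There are absolute constants $A,\eps_0>0$ with the following property. Suppose
that the singular geodesics of $X$ have disjoint embedded tubes of radius $1$ and
satisfy $\ell/\alpha\le\eps_0$. Then the cusps and all closed geodesics, smooth or
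singular, with $\ell/\alpha\le\eps_0$ have disjoint embedded tubes of boundary
area $A$. Their radii are at least $2$.
\end{lemma}
\begin{proof}
In a unit tube the metric is $dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,dz^2$. As in
\cite{Koj}, replace $\sinh$ and $\cosh$ by fixed positive, increasing, strictly
convex functions on $(-\infty,1]$, which agree with them near $1$ and are
multiples of $e^r$ near $-\infty$. The complement of the singular set acquires a
complete metric with curvature between two absolute negative constants. Let
$\eps_1<1$ be a Margulis constant for such metrics. Choose $A$ so that every flat
torus of area at most $A$ has a closed geodesic shorter than $\eps_1$. If $\eps_0$
is small, area $A$ is reached only at a radius $R\ge2$.

Expand the tubes about the cusps and singular geodesics up to area $A$. In the
universal cover, each point of a tube is moved less than $\eps_1$ by a nontrivial
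element of the stabilizer of that tube. By the Margulis lemma two distinct lifted
tubes never touch. A smooth closed geodesic shorter than $1$ misses the unit
tubes, since otherwise it would lie in a tube of radius $2$, where $\cosh r$ is
strictly convex. So we may repeat the argument with the short smooth geodesics
included. For these, the short curve on the torus of area $A$ is not a meridian,
because $R\ge 2$, and so it gives a nontrivial element.
\end{proof}

\subsection{Deformations}
A cone filling of angle $2\pi t$ along $s$ has Dehn surgery coefficient $s/t$, and
a cusp has coefficient $\infty$. In a deformation through cone manifolds the
complex lengths at the $j$-th geodesic satisfy
$$\dot h_j=\sigma_jh_j+z_j\re h_j,\qquad
\sigma_j=\dot\alpha_j/\alpha_j,\quad z_j\in\mathbb C .$$
Differentiating the definition of the weight gives
\begin{equation}\label{dw}
\frac{d}{dt}\log w_j(s)=-\re\big(z_j\overline{h_j(s)}/h_j(s)\big).
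\end{equation}

\begin{theorem}[Hodgson and Kerckhoff]\label{HK}
Let $\Gamma$ be a geodesic link in a cone manifold $X$, containing the singular
set, whose components have disjoint embedded tubes of radii $R_j\ge1$ and boundary
areas $A_j$.
\begin{enumerate}
\item[(i)] The nearby hyperbolic structures on $X\setminus\Gamma$ are parametrized
by their Dehn surgery coefficients at $\Gamma$ and at the cusps.
\item[(ii)] If $X$ has no cusps, every deformation through cone manifolds
satisfies
$$\sum_jA_j\tanh R_j\Big(2+\frac1{\cosh^2R_j}\Big)|z_j|^2\le
\sum_jA_j\Big(\frac{2\sigma_j\re z_j}{\sinh R_j\cosh^3R_j}
+\frac{\sigma_j^2\cosh 2R_j}{\sinh^3R_j\cosh^3R_j}\Big).$$
\end{enumerate}
\end{theorem}

For (i) see \cite[\S4]{H-K-1} and \cite[Theorem 1.4]{H-K-3}, and also \cite{Br-1}
for cusps. Part (ii) is the inequality $b_R(\eta_0,\eta_0)\ge0$ of
\cite[\S2]{H-K-2} and \cite[\S2]{H-K-3}, written out for the standard form that
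equals $\frac12(z_j\omega_l-\sigma_j\omega_m)$ in the $j$-th tube.

We fix an absolute constant $\eps\le\eps_0/2$, specified in the next proof. A cone
manifold is \emph{regular} if its singular geodesics have disjoint embedded unit
tubes and meridians of weight at most $\eps$. Its \emph{sites} are the cusps and
the closed geodesics, smooth or singular, with $\ell/\alpha\le\eps$. By Lemma
\ref{tubes} there are finitely many.

To a site $j$ we attach a metric tree $S_j$, with one leg of length $1$ for each
slope, all legs being joined at a center. The point $(s,t)$, at distance $t$ along
the leg $s$, stands for the filling of angle $2\pi t$ along $s$. The center stands
for a cusp. Thus each site has a \emph{position} in its tree. We give
$\prod_jS_j$ the $\ell^2$ product metric $d$. Let $B(X)$ be the set of points
within distance $10$ of the position of $X$ that use only slopes of weight at most
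$\eps$ in $X$. It is convex and complete.

\begin{lemma}\label{deform}
A regular cone manifold $X$ lies in a unique continuous family of cone manifolds
$X_p$, $p\in B(X)$, in which the sites have positions $p$. These satisfy the
hypothesis of Lemma \ref{tubes}, and:
\begin{enumerate}
\item[(i)] if $w_j^p$ denotes the weight at the site $j$ in $X_p$, then
$$\sum_j\sup_s\big|\log w^p_j(s)-\log w^q_j(s)\big|^2\le\big(d(p,q)/100\big)^2;$$
\item[(ii)] every closed geodesic of $X_p$ with $\ell/\alpha\le\eps/2$ comes from
a site of $X$;
\item[(iii)] if $p_j=(s_j,t_j)$, then
$d\vol X_p=-2\pi^2\sum_jw_j^p(s_j)\,t_j\,dt_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (iii) is Schl\"afli's formula $d\vol=-\frac12\sum\ell_j\,d\alpha_j$.

Use Theorem \ref{HK}(i) to follow a segment in $B(X)$ that starts at the position
of $X$. As long as the meridians have weight at most $2\eps$, Lemma \ref{tubes}
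improves tubes of radius $1$ to tubes of radius $2$, so the tubes persist. Apply
Theorem \ref{HK}(ii) with all areas equal to $A$. Since $R_j\ge2$ and
$e^{-2R_j}\le C\alpha_j\ell_j$, we obtain
$$\sum_j|z_j|^2\le C\sum_je^{-4R_j}\sigma_j^2\le C\sum_j(\ell_j\dot\alpha_j)^2
\le C\eps^2\sum_j\dot t_j^{\,2}.$$
Choose $\eps$ so that the last constant is at most $10^{-4}$. By (\ref{dw}), part
(i) holds locally where all $t_j$ are positive, and by continuity it holds locally
everywhere. So the weights change by a factor of at most $e^{1/10}$ along the
segment, and the bound $2\eps$ is never reached.

Any further geodesic with $\ell/2\pi\le2\eps$ may be added to $\Gamma$ with
constant angle $2\pi$, as in \cite{Br-2,F-P-S}, and it obeys the same estimate.
Following it backwards along the segment proves (ii).

It remains to see that the structures do not degenerate before the end of the
segment. Their volumes are bounded by (iii). The flat tori of area $A$ stay in a
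compact set by (i), and there are no other short geodesics by (ii). So outside the
tubes the injectivity radius is bounded below, and each component has bounded
diameter. A subsequence therefore converges to a hyperbolic manifold with tubular
or horospherical boundary and with the limiting surgery coefficients. Theorem
\ref{HK}(i), applied at the limit, continues the deformation. Thus all segments
lift. By local uniqueness their endpoints form a continuous family, and (i)
follows from the convexity of $B(X)$.
\end{proof}

By uniqueness, the families based at two of the $X_p$ agree where both are defined.
For the same reason an isometric involution of $X$ persists in $X_p$ when $p$ is
invariant. As a special case of the lemma, filling a few cusps along slopes of
weight at most $\eps$, or drilling a few geodesic sites, gives a hyperbolic
manifold. The volume changes by at most $C$ times the sum of the weights of the
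meridians involved.

\subsection{Volume}
The next lemma has no smallness assumption on the new slopes. Its method,
comparison by scalar curvature, comes from \cite{A-S-T}. We use two known facts.
By Perelman's work, a closed $3$-manifold $M$ with scalar curvature at least $-6$
has volume at least $v(M)$ \cite[\S93]{K-L}. Secondly, suppose that two metrics of
scalar curvature at least $-6$ are glued along isometric compact boundaries whose
outward mean curvatures have nonnegative sum. Then for every $\eta>0$ the result
is a $C^0$ limit of smooth metrics of scalar curvature at least $-6-\eta$
\cite{B-H}.

\begin{lemma}\label{volume}
Let $X$ be a regular cone manifold whose sites have positions $(\mu_j,t_j)$. For
$j$ in a set $I$ of sites let $a_j$ be a slope with
$w_j(a_j)\ge4t_j^2w_j(\mu_j)$. Let $N$ be the underlying manifold of $X$, with the
sites in $I$ filled along the $a_j$ instead. Then
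$$v(N)\le\vol X-c\sum_{j\in I}\min\{1,w_j(a_j)\}.$$
\end{lemma}
\begin{proof}
At singular sites outside $I$ put $a_j=\mu_j$. At these sites and at those of $I$,
remove the tube of area $A$ and radius $R$. Glue in the smooth hyperbolic solid
torus that has the same flat boundary and has meridian $a_j$. Its radius $R'$ is
such that $2\pi\sinh R'$ is the length of $a_j$ on the boundary.

Outside $I$ we have $\sinh R'=t_j\sinh R$. For $j\in I$,
$$\sinh^2R'\le\frac{A\coth R}{4\pi^2w_j(a_j)},\qquad
\sinh^2R=\frac{A\tanh R}{4\pi^2t_j^2w_j(\mu_j)} .$$
Since $R\ge2$, this gives $\sinh^2R'\le\frac13\sinh^2R$, and so
$\cosh^2R'\le\frac12\cosh^2R$. The volume saved at this site is
$$\frac A2(\tanh R-\tanh R')\ge\frac A{8\cosh^2R'}\ge c\min\{1,w_j(a_j)\}.$$
In all cases $R'\le R$. Hence no tube gains volume, and
$2\coth2R'\ge2\coth 2R$, so the corners can be smoothed.

A remaining cusp has a metric $dr^2+u^{4/3}g_0$, where $g_0$ is flat and
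$u'/u=-3/2$. The scalar curvature of such a metric is $-\frac83u''/u$. Far out in
the cusp let $u'/u$ rise slowly to $0$, cut there, and double the manifold. The
errors in volume and in the lower bound on scalar curvature are arbitrarily small.
The double has $v=2v(N)$, so Perelman's inequality finishes the proof.
\end{proof}

\section{Every tame state has a balanced form}
A \emph{cone state} is a marked manifold with a $\tau$-invariant regular cone
structure whose singular geodesics are reversed. At a reversed geodesic with
meridian $\mu$, a slope $s$ is admissible if $n\mid\mu\cdot s$. A site is
\emph{mobile} if it is reversed and has admissible slopes. In this section we move
only mobile sites, and we keep only the admissible legs of their trees.

A state is \emph{tame} if it has no admissible slopes on its cusps and if, at each
mobile site, every admissible slope other than the meridian has weight at most
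$\delta$.

The \emph{level} of a mobile site $j$ is
$$G_j=\log\big(w_j(s_j^*)/\delta\big),$$
where $s_j^*$ is an admissible slope of greatest weight. By (\ref{prod}), $s_j^*$
is unique when $G_j>0$. The \emph{target} of the site is the point
$$F_j=\big(s_j^*,\ \min\{1,\max\{0,G_j\}\}\big)\in S_j .$$
A cone state is \emph{balanced} if every mobile site is at its target. It is
\emph{calm} if every mobile site that is not at its target has level at most $7$.
A tame state is calm, because its sites of level at least $1$ are at their
targets.

We shall balance a calm state by setting its sites free one at a time. For
$q\in S_j$, let $F_j^q$ be the point nearest to $q$ in the closed ball of radius
$\max\{0,10-G_j\}$ about $F_j$. Since $S_j$ has diameter $2$,
\begin{equation}\label{anchor}
F_j^q=q\ \text{ if } G_j\le8,\qquad F_j^q=F_j\ \text{ if } G_j\ge10 .
\end{equation}

Suppose that every $\log w_j(s)$ changes by at most $\rho$. Then $G_j$ changes by
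at most $\rho$, and so does $F_j$. The latter is clear unless both levels $G,G'$
are positive and the heaviest slope changes. In that case (\ref{prod}) shows that
the old heaviest slope now has weight at most $\delta e^{-G'}$, so that
$\rho\ge G+G'$. It follows that $F^q_j$ moves by at most $2\rho$.

An \emph{anchored state} is a cone state in which some mobile sites of level at
most $11$ are given \emph{anchors} $q_j\in S_j$, so that each anchored site is at
$F_j^{q_j}$ and every other mobile site is at $F_j$.

We now define the \emph{release} of an anchor in an anchored state $X$. Let
$B\subset B(X)$ consist of the points at which only mobile sites of level at most
$12$ have moved. All admissible slopes at these sites have weight at most
$e^{12}\delta<\eps$. Levels vary by at most $1/5$ over $B$. So the remaining mobile
sites stay at their targets throughout $B$. By Lemma \ref{deform}(ii), so do any
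new sites. Delete the chosen anchor, and let $\Phi(p)$ have coordinates
$F_j^{q_j}$ or $F_j$, computed in $X_p$, according as $j$ is still anchored or
not. By Lemma \ref{deform}(i), $\Phi$ is $\frac1{50}$-Lipschitz. It moves the
position of $X$ by at most $2$. Hence it maps $B$ into itself and has a unique
fixed point $p$, at distance less than $3$ from that position. The result of the
release is $X_p$ with the remaining anchors, except that we discard those at sites
whose level now exceeds $11$.

\begin{lemma}\label{release}
Releasing all anchors of an anchored state, one at a time, gives a balanced cone
state that does not depend on the order.
\end{lemma}
\begin{proof}
We use induction on the number of anchors. It suffices to show that the states
$X_i$ and $X_j$, obtained by releasing $i$ or $j$ first, lead to a common anchored
state. Delete both anchors. The corresponding map $\Phi$ moves the position of $X$
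by at most $2\sqrt2$, so it has a unique fixed point $p\in B$, again at distance
less than $3$.

An anchor that is discarded at some point of $B$ has level greater than $10$ on
all of $B$, and by (\ref{anchor}) it has no effect on $\Phi$. So $p$ is also a
fixed point of the map that defines the release of $j$ from $X_i$, and it lies
within distance $6$ of the position of $X_i$. By uniqueness that release gives
$X_p$. (If $j$ was already discarded, then $X_i=X_p$.) Symmetrically, releasing $i$
from $X_j$ gives $X_p$. The two sets of remaining anchors differ only at sites of
level greater than $10$, and releasing these moves nothing.
\end{proof}

Let $X$ be calm. Choose a set of mobile sites of level at most $8$, containing all
those that are not at their targets, and anchor them at their present positions.
By (\ref{anchor}) this gives an anchored state. Let $E(X)$ be the balanced state
of Lemma \ref{release}. It does not depend on the chosen set, since releasing a
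site that is at its target moves nothing.

\begin{lemma}\label{E}
Let $X$ be calm.
\begin{enumerate}
\item[(i)] If $X'$ is calm and is obtained from $X$ by moving one mobile site as
in Lemma \ref{deform}, then $E(X')=E(X)$.
\item[(ii)] Either $E(X)=X$, or $E(X)$ has a mobile site of level at most $11$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The target of the moved site $j$ moves at most $1/100$ as far as the site
itself. So $j$ is off its target in $X$ or in $X'$. Anchor, in both states, all
sites that are off their targets in either. These have level at most $8$ in both,
and the anchors agree except at $j$. By uniqueness of the fixed point, releasing
$j$ first gives the same anchored state in both cases.

(ii) If some release moves the state, consider the last one that does. The
released site had $F_j^{q_j}\neq F_j$, so its level was less than $10$. Afterwards
its level is at most $11$.
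\end{proof}

\section{The balanced form is an invariant}
\begin{theorem}\label{inv}
Every component of $\mathcal G$ contains a tame state, and all tame states in one
component have isomorphic balanced forms.
\end{theorem}

An edge leaving a state $X$ is \emph{steep} if it is a filling, or if it is a swap
that replaces the meridian $\mu$ of a mobile geodesic by a slope of weight greater
than $\delta$. In the second case $w(\mu)<1/(n^2\delta)$ by (\ref{prod}). By Lemma
\ref{volume}, a steep edge leads to a lower state. A state is tame exactly when no
steep edge leaves it. In particular, a state of least volume in a component is
tame. For the second assertion of the theorem we need three lemmas.

\begin{lemma}\label{upper}
Let a swap join $X=H(Z(s))$ to a state $Y$ with $\vol Y\le\vol X$. Then $X=Z(s)$,
and the core of the filling is a mobile geodesic whose meridian has weight at most
$C/n$.
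\end{lemma}
\begin{proof}
By (\ref{prod}), one of the two slopes has weight at most $1/n$ in $Z$. By Lemma
\ref{deform} the corresponding filling has volume at least $\vol Z-C/n$, and
therefore so has $X$. Lemma \ref{volume} now gives $w(s)\le C/n$ in $Z$. Apply
Lemma \ref{deform} to $s$.
\end{proof}

\begin{lemma}\label{peak}
Let a steep edge lead from $X$ to $X_0$, and let $Y$ be a neighbor of $X$ with
$\vol Y\le\vol X$. Then there is a path from $Y$ to $X_0$ in which all vertices
after $Y$ are lower than $X$.
\end{lemma}
\begin{proof}
By Lemma \ref{upper}, each of the two edges is located either at a $\tau$-orbit of
cusps of $X$, or at a geodesic whose meridian has weight at most $C/n$. If the two
locations coincide, then $Y$ and $X_0$ are equal or joined by a swap.

Otherwise, drill out those locations that are geodesics. By Lemma \ref{deform} we
obtain a state $N$ with $\vol N\le\vol X+C/n$, and
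$$X=N(m_1,m_2),\qquad X_0=H(N(a,m_2)),\qquad Y=H(N(m_1,b)).$$
Here $m_i$ is a meridian, or $m_i=\infty$ if the location is left unfilled. Put
$W=H(N(a,b))$.

If $N(a,\infty)$ is hyperbolic, then $X_0$ and $W$ are joined by an edge. If it is
not, then $w(a)>\eps$ in $N$, and Lemma \ref{volume} gives
$$v(N(a,\infty))\le\vol N-c\eps<\vol X.$$
In this case $X_0$ and $W$ are both descendants of $H(N(a,\infty))$, by Lemma
\ref{desc}. In either case they are joined by a path whose interior vertices are
lower than $X$. The same argument, with $b$ in place of $a$, applies to $Y$ and
$W$.

It remains to check that $W$ is lower than $X$. If the steep edge is a swap, then
$w(a)\ge\delta/2$ in $N$, so
$$\vol W\le v(N(a,\infty))\le\vol X+C/n-c\delta<\vol X.$$
If the steep edge is a filling, then $m_1=\infty$ and $W$ is a descendant of $Y$.
Either $N(\infty,b)$ is hyperbolic, and $W$ is lower than $Y$, or it is not, and
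we have seen that $Y$ is lower than $X$.
\end{proof}

The lemma does not apply at a tame peak. After we step down from such a peak, some
weights may slightly exceed $\delta$. If we simply performed the corresponding
swaps, their combined effect might push other weights out of the range of Lemma
\ref{deform}. The next proof avoids this by advancing each swap as soon as its
weight begins to drift.

\begin{lemma}\label{relax}
Let $Y$ be a state with no admissible slopes on its cusps. Suppose that at each
mobile site every admissible slope other than the meridian has weight at most
$e\delta$. Then $Y$ is calm, and there is a path from $Y$ to a tame state $Q$ with
$E(Q)=E(Y)$, in which all vertices after $Y$ are lower than $Y$.
\end{lemma}
\begin{proof}
We deform $Y$ through cone states $X$ in which some mobile sites are called
\emph{active}. An active site $j$ has an old slope $\mu_j$ and a new slope $a_j$.
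Its position lies on the segment from $(\mu_j,1)$ to $(a_j,1)$, at a distance
$r_j\in(0,2]$ from the latter point. Put
$$\xi_j=\log\big(w_j(a_j)/\delta\big),\qquad u_j=\max\{0,\ |\xi_j|+r_j-3\}.$$
We maintain two conditions:
\begin{enumerate}
\item[(1)] $\sum u_j^2\le1$, the sum being taken over the active sites;
\item[(2)] every inactive mobile site is a smooth geodesic, and its admissible
slopes other than the meridian have weight at most $e\delta$.
\end{enumerate}
Initially $X=Y$ and no site is active.

A round has two parts. First we activate, one at a time, all inactive sites that
have an admissible slope $a_j$ of weight greater than $\delta$, other than their
meridian $\mu_j$. For these $r_j=2$ and $0<\xi_j\le1$, so $u_j=0$. If there are
now no active sites, then $X$ is a tame state $Q$ and we stop. Otherwise we advance
every active site by $\min\{u_j,r_j\}$, and we advance one of them all the way to
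$(a_j,1)$. Sites that arrive there become inactive.

By (1), this move has length at most $3$ and starts with $|\xi_j|\le4$. So Lemma
\ref{deform} applies. During the move $|\xi_j|\le5$, and by (\ref{prod}) every
other admissible slope at an active site has weight at most
$e^5/(n^2\delta)<\delta$. At a site that remains active, the new value of $u_j$ is
at most the absolute value of the change in $\xi_j$. These changes have $\ell^2$
norm at most $3/100$, so (1) is preserved.

Condition (2) is preserved as well. At sites that were inactive, the weights in
question were at most $\delta$ before the move. At sites that have just arrived we
have bounded them above. At new sites they are at most $2/(n^2\eps)$, by Lemma
\ref{deform}(ii). If we carry out the move one coordinate at a time, all the
states we meet are calm. By Lemma \ref{E}(i), $E(X)=E(Y)$ throughout.

We now show that the process stops, and we construct the path. Suppose that there
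have been $k$ activations so far. Let $N_k$ be the marked manifold obtained from
$X$ by filling every active site along its new slope. It does not change between
activations, and $N_0=Y$. Suppose that in $k'$ of the $k$ activations the site has
already passed the point $(a_j,\frac12)$. By Lemma \ref{deform}(iii), each passage
along an old leg raises the volume by at most $C/(n^2\delta)$. Motion along a new
leg lowers the volume, and the first half of the leg lowers it by at least
$c\delta$. Thus
$$\vol X\le\vol Y+Ck/(n^2\delta)-c\delta k'.$$
The other $k-k'$ sites are active, and their new slopes satisfy the hypothesis of
Lemma \ref{volume}. Therefore
$$v(N_k)\le\vol Y+Ck/(n^2\delta)-c\delta k\le\vol Y-\tfrac12c\delta k .$$
So the number of activations is bounded. Each round makes at least one site
inactive, so the process stops. At the end $Q=N_k$.

Finally, let $N'$ be obtained from $N_k$ by drilling the geodesic of the
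$(k+1)$-st activation. Both $N_k$ and $N_{k+1}$ are admissible fillings of $N'$.
To estimate $v(N')$, take the cone state at the moment of this activation and move
that geodesic alone to the center of its tree. The preceding computation gives
$$v(N')\le\vol Y+C(k+1)/(n^2\delta)-c\delta k .$$
If $k\ge1$, this is less than $\vol Y$, and Lemma \ref{desc} joins $H(N_k)$ to
$H(N_{k+1})$ through states lower than $Y$. If $k=0$, then $N'$ is hyperbolic, and
a swap joins $Y$ to the lower state $H(N_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
Suppose that some path joins two tame states with different balanced forms. Choose
such a path so as to minimize first the greatest volume of a vertex, then the
number of vertices of that volume, and then the length. No interior vertex is
tame, since otherwise one of the two subpaths would be a smaller example. If an
interior vertex had the greatest volume, we could bypass it by applying Lemma
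\ref{peak} to both its neighbors. So the greatest volume occurs at an end $P$ of
the path.

Let $Y$ be the next vertex. Since $P$ is tame and $\vol Y\le\vol P$, the edge
between them is a swap. By Lemma \ref{upper} it takes place at a mobile geodesic
of $P$ whose meridian has weight at most $C/n<\delta$. All other admissible slopes
there have weight at most $\delta$, because $P$ is tame. Hence $Y$ is obtained
from $P$ by moving one site as in Lemma \ref{deform}, and it satisfies the
hypothesis of Lemma \ref{relax}. By Lemmas \ref{E}(i) and \ref{relax}, there is a
tame state $Q$ with $E(Q)=E(Y)=E(P)$, joined to $Y$ by a path whose other vertices
are lower than $Y$. Replacing the first edge by this path gives a smaller example,
which is a contradiction.
\end{proof}

\section{The balanced form classifies reduced links}
\subsection{Proofs of the main theorems}
Define $E(L)$ to be the balanced form of any tame state in the component of
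$H(\Sigma(L))$.

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Corollary \ref{comp} and Theorem \ref{inv}. Part (iii)
restates that all mobile sites are at their targets, since $w(\mu)=\ell/\alpha$.

For (ii), let $L$ be reduced and $\pi$-hyperbolic. A steep edge leaving
$\Sigma(L)$ would be a rational $n$-move that lowers $v(L)$. So $\Sigma(L)$ is
tame, and $E(L)$ is obtained from it by releasing anchors. During this deformation
the underlying marked manifold changes only by drilling reversed geodesics and by
filling the resulting cusps along admissible slopes. By induction on the number of
these changes, every admissible filling of all cusps of $E(L)$ is the double
branched cover of a link equivalent to $L$. The same holds for $L'$. If
$E(L)\cong E(L')$, we fill both along corresponding slopes and obtain a link
equivalent to both $L$ and $L'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sys}]
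Since $s\le1$, we may enlarge $C$ and assume that $n\ge C_0^2$. By (\ref{prod}),
$\Sigma(L)$ is tame whenever
\begin{equation}\label{tame}
2\pi/(n^2s(L))\le\delta .
\end{equation}

(ii) Take $\delta=1/C_0$. If $s(L)\ge2\pi C_0/n^2$, then $\Sigma(L)$ is tame, so
$E(L)$ is not empty. But $E(L')$ is empty.

For the other two parts put $\delta=s(L)/C_1$, where $C_1=C_0+2\pi e^{12}$. This
value is allowed when $s(L)\ge C_0C_1/n$, and then (\ref{tame}) holds. All mobile
sites of $\Sigma(L)$ have meridians of weight greater than $e^{12}\delta$. Thus
$E(L)=\Sigma(L)$. By Theorem \ref{inv} and Lemma \ref{E}(ii), $\Sigma(L)$ is the
only tame state in its component.

(iii) A state of least volume in the component is tame, so it is $\Sigma(L)$.

(i) We may assume that $s(L)\ge s(L')$. Suppose that $s(L)s(L')>(C_0C_1/n)^2$.
Then $s(L)>C_0C_1/n$, and (\ref{tame}) holds for $L'$ as well. So $\Sigma(L')$ is
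tame, and it is isomorphic to $\Sigma(L)$ by a map that respects orientations and
involutions. Passing to the quotients gives $L'=L$.
\end{proof}

\subsection{Examples}
\begin{enumerate}
\item[(1)] The order $n^{-2}$ in Theorem \ref{sys}(i) cannot be improved. Let the
double branched cover $Z$ of a two-string tangle be hyperbolic, and let
$\mu,\lambda$ be a basis of $H_1(\partial Z)$ with $Z(\mu)$ hyperbolic. The links
covered by $Z(\mu)$ and $Z(\mu+n\lambda)$ differ by one $n$-move. The core of the
second filling has length comparable to $n^{-2}$, and the lengths of all other
closed geodesics are bounded below.

\item[(2)] Take a link diagram with $k$ holes, each meeting four strands, whose
double branched cover $Z$ is hyperbolic. Fix $\delta$ small in terms of $Z$, and
let $n\ge C_0/\delta$. Insert rational tangles whose slopes are not congruent
modulo $n$, projectively, to any of the finitely many slopes of weight greater
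than $\delta/2$. By Thurston's Dehn surgery theorem, all admissible cone fillings
are geometrically close to $Z$. So they are calm, the closed smooth ones are tame,
and $Z$ is balanced. By Lemma \ref{E}(i), $E(L)$ is $Z$ with the $k$ congruence
classes of slopes. Two such links are therefore equivalent exactly when their
classes are matched by an orientation preserving isometry of $Z$ that commutes
with $\tau$.

\item[(3)] Let $L_m$ be the closure of the braid $(\sigma_1\sigma_2^{-1})^m$, for
$m\ge4$. Then $\Sigma(L_m)$ is the $m$-fold cyclic branched cover of the
figure-eight knot, and it is hyperbolic. The quotient orbifolds converge to the
figure-eight knot complement. So the only geodesic that becomes short is the
preimage of the braid axis. It misses the fixed set of $\tau$, hence it is not
reversed, and $s(L_m)\ge c$ for all $m$. By Theorem \ref{sys}(i), for each
sufficiently large $n$ the infinitely many links $L_m$ are pairwise inequivalent.
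\end{enumerate}

\subsection{Congruence of $3$-manifolds}
Two closed oriented $3$-manifolds are \emph{weakly $n$-congruent} \cite{Gil} if
they are related by a sequence of Dehn surgeries, each along a slope whose
intersection number with the meridian is divisible by $n$. This relation is
implied by the congruence of \cite{Lac}. Call $M$ reduced if no single surgery of
this kind lowers $v(M)$. For $M$ hyperbolic, let $s(M)$ be the minimum of $1$ and
the systole.

\begin{theorem}
Theorems \ref{main} and \ref{sys} hold for closed oriented $3$-manifolds and weak
$n$-congruence, with ``hyperbolic'' in place of ``$\pi$-hyperbolic'' and with the
involutions omitted.
\end{theorem}
\begin{proof}
Delete $\tau$ and $\Lambda_0$ from the definition of a marked manifold, and call
every boundary torus and every closed geodesic reversed. All the proofs above
apply without further change.
\end{proof}

Nakanishi's conjecture, that every knot can be untied by $4$-moves, motivated the
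study of $\bar Q_4(K)$ in \cite{N-P}. Theorem \ref{sys}(ii) shows that for large
$n$ the opposite behavior is the rule: a $\pi$-hyperbolic knot can be untied only
if its double branched cover has a geodesic of length $O(n^{-2})$. For $n=4$,
inequality (\ref{prod}) guarantees only a slope of normalized length $2$. This is
too short for Lemma \ref{deform}, and our method leaves the conjecture open.

\end{document}
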